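\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath}
\def\eps{\varepsilon}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Anomalous exponents in the rapid-change model of passive advection:\\
order $1/d^{3}$ to all loops and convergence of the three-point $\eps$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The anomalous exponents $\Delta_{nl}$ of the Kraichnan model in $d$ dimensions are calculated through the order $1/d^{3}$, exactly in the velocity exponent $\eps$, for all orders $n$ and all anisotropic sectors $l\le n$ with $n-l$ even. Each coefficient sums the entire loop expansion and is a rational function of $\eps$ with no pole other than $\eps=2$. The known one-, two- and three-loop results at large $d$ are recovered. It is also proved that the $\eps$ expansions of the three-point exponents $\Delta_{31}$ and $\Delta_{33}$ have a nonzero radius of convergence in every dimension $d\ge2$.
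\end{abstract}
\pacs{47.27.$-$i, 47.10.+g, 05.10.Cc}
\maketitle

Few models of turbulence allow intermittency exponents to be derived from the equations of motion. The best studied one is the rapid-change model \cite{K}, reviewed in Ref.~\cite{FGV}. Even there, the exponents beyond the pair correlator are known analytically only through a few terms of expansions in small parameters, and little is established about the convergence of those expansions.

The model describes a scalar $\theta$ obeying
$\partial_t\theta+({\bf v}\cdot\partial)\theta=\nu_0\partial^2\theta+f$,
where $f$ is a large-scale random source. The velocity is Gaussian, incompressible and white in time. The covariance of its increments is proportional to
\begin{equation}
D_{ab}({\bf r})=r^{\eps}\big[(d-1+\eps)\delta_{ab}-\eps\, r_ar_b/r^2\big],\qquad 0<\eps<2 .
\end{equation}
In the inertial range, the spin-$l$ part of the structure function of order $n=2p+l$ behaves as $r^{\zeta_{nl}}$, with $\zeta_{nl}=n(1-\eps/2)+\Delta_{nl}$. The exponent $\zeta_{nl}$ is the degree of homogeneity of a symmetric, translation invariant zero mode of the operator
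\begin{equation}
L=-\sum_{i<j}D_{ab}({\bf x}_{ij})\,\partial_i^a\partial_j^b,\qquad {\bf x}_{ij}={\bf x}_i-{\bf x}_j .
\label{L}
\end{equation}
The relevant mode is the lowest one that involves all $n$ points, because terms that omit a point drop out of the structure function \cite{CF,GK}. We adopt this standard identification throughout.

The isotropic exponents were found to first order in $1/d$ in Refs.~\cite{CF} and to first order in $\eps$ in Refs.~\cite{GK}. The renormalization group gave the order $\eps^2$ \cite{AAV} and the anisotropic sectors \cite{AH}. Adzhemyan, Antonov, Barinov, Kabrits and Vasil'ev \cite{three} reached the order $\eps^3$. They gave numerical coefficients for $d=2$ and $3$, the $1/d^2$ term through $\eps^3$, and, for $l=n$, the $1/d^4$ term through $\eps^3$. They also conjectured that the $\eps$ series converge, as the series of the exactly known $\Delta_{22}$ does. An instanton argument for convergence was later given for the operators $\theta^n$ in a compressible version of the model \cite{AKN}.

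In this paper we obtain two results. The first is the $1/d^3$ term of $\Delta_{nl}$ to all orders in $\eps$; the $1/d^2$ term is found on the way. With $\alpha=\eps/(2-\eps)$,
\begin{equation}
\Delta_{nl}=\frac{l\eps}{2}-\frac{2\eps\,p(p+l-1)}{d}+\frac{\Delta^{[2]}}{d^2}+\frac{\Delta^{[3]}}{d^3}+O(d^{-4}),
\label{main}
\end{equation}
where
\begin{align}
\Delta^{[2]}={}&p(p-1)\big(4\eps+3\eps^2+\tfrac12\eps^3+13\eps^2\alpha\big)
+pl\big(4\eps+\tfrac32\eps^2+\tfrac92\eps^2\alpha\big)+l(l-1)\eps ,
\label{D2}\\[1mm]
\Delta^{[3]}={}&-p(p-1)\big(8\eps+\tfrac{37}2\eps^2+\tfrac{55}2\eps^3+\tfrac12\eps^4
+\tfrac{2689}{24}\eps^3\alpha+\tfrac{2495}{24}\eps^3\alpha^2\big)\nonumber\\
&-pl\big(8\eps+\tfrac{45}4\eps^2+\tfrac{129}8\eps^2\alpha+\tfrac{237}8\eps^2\alpha^2\big)
-l(l-1)\,\eps(1+\eps)\nonumber\\
&+p(p-1)(p-2)\,\eps^2\big(6+2\eps+48\alpha+40\alpha^2\big)\nonumber\\
&+p(p-1)l\,\eps^2\big(9+2\eps+57\alpha+21\alpha^2\big)
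+pl(l-1)\,\eps^2\big(3+\tfrac{25}2\alpha+\tfrac12\alpha^2\big).
\label{D3}
\end{align}
For $l=n$ the same calculation goes one order further:
\begin{equation}
\Delta_{nn}=\frac{n\eps}{2}+\frac{n(n-1)\,\eps}{(d-1)(d+2+\eps)}
-\frac{n(n-1)(n-2)\,\eps^2(4+\eps)}{(2-\eps)\,d^4}+O(d^{-5}).
\label{nn}
\end{equation}
As in Refs.~\cite{CF,three}, these are coefficients of a formal expansion at fixed $n$ and $\eps$; we do not estimate the remainder. The second result, proved at the end of the paper, is that the conjectured convergence holds for $n=3$ in every dimension $d\ge2$.

\medskip

We begin by rewriting the operator (\ref{L}). Following Refs.~\cite{CF}, we use the variables $u_{ij}=|{\bf x}_{ij}|^{2-\eps}$. Put
\[
g=1-\eps/2,\qquad \beta=1+\alpha=1/g,\qquad s_{ij}=u_{ij}^{\beta}=|{\bf x}_{ij}|^2,\qquad \rho_{ij}=u_{ij}^{\alpha}=|{\bf x}_{ij}|^{\eps}.
\]
To select spin $l$, take a complex vector ${\bf b}$ with ${\bf b}^2=0$, set $y_i={\bf b}\cdot{\bf x}_i$ and $y_{ij}=y_i-y_j$, and consider functions of $u$ and $y$ that are polynomials of degree $l$ in $y$. One has $Lu_{ij}=2g\,d(d-1)$ and $Ly_i=0$. The chain rule therefore gives
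\begin{equation}
\frac{L}{2g\,d(d-1)}=\sum_e\partial_e+V,\qquad V=\kappa A+\kappa'C,\qquad
\kappa=\frac{g(d-1+\eps)}{d(d-1)},\qquad \kappa'=\frac{g\eps}{d(d-1)} .
\label{V}
\end{equation}
Here $e$ runs over the pairs (``edges'') $ij$ and $\partial_e=\partial/\partial u_e$. The operator $A$ is $\frac12\sum A_{a,b}\partial_a\partial_b$, summed over all the variables $u_e$ and $y_i$, and similarly for $C$. With $[\phi]=\phi_{14}+\phi_{23}-\phi_{13}-\phi_{24}$, the coefficients are
\begin{align}
A_{12,34}&=\frac{[s][\rho]}{\rho_{12}\rho_{34}},&
C_{12,34}&=-\frac{2}{\rho_{12}\rho_{34}}\Big[\frac{({\bf x}_{12}\cdot{\bf x})({\bf x}_{34}\cdot{\bf x})}{u}\Big],\nonumber\\
A_{12,y_3}&=\beta y_{12}\,\frac{\rho_{23}-\rho_{13}}{\rho_{12}},&
C_{12,y_3}&=\frac{\beta}{\rho_{12}}\Big\{\frac{({\bf x}_{12}\cdot{\bf x}_{13})\,y_{13}}{u_{13}}
-\frac{({\bf x}_{12}\cdot{\bf x}_{23})\,y_{23}}{u_{23}}\Big\},\label{coef}\\
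A_{y_1,y_2}&=0,& C_{y_1,y_2}&=\beta^2y_{12}^2/2u_{12}.\nonumber
\end{align}
The labels may coincide; terms that refer to a pair $ii$ are then omitted.

Now expand a homogeneous zero mode around the regular simplex $u_e=t$:
$Z=\sum_m t^{\lambda-m}Z_m(w,y)$, where $w_e=u_e-t$ and $Z_m$ has degree $m$ in $w$. Its exponent is $\zeta=2g\lambda+l$. Since $Z$ does not depend on the choice of $t$, the operator $\sum_e\partial_e$ acts on it as $\partial_t$ at fixed $w$. At $t=1$ the equation $LZ=0$ becomes
\begin{equation}
\sum_m(\lambda-m)Z_m+VZ=0 .
\label{zm}
\end{equation}

A monomial $G$ in $w$ and $y$ is a graph on the $n$ points, with an edge for each factor $w_{ij}$ and a mark for each factor $y_i$. Call it covering if every point carries an edge or a mark. The operator $V$ maps noncovering monomials to noncovering ones; this is the triangular structure used in Refs.~\cite{CF,GK}. A covering graph has $p+j$ edges with $j\ge0$, and we call $j$ its level. The graphs of level 0 (``minimal'' graphs) consist of $p$ isolated edges and $l$ isolated marks, and differ only by relabeling.

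Define a permutation symmetric linear functional $\av{\cdot}$ and a number $\mu$ as follows. The functional is zero on noncovering graphs, equals 1 on minimal ones, and satisfies
\begin{equation}
(j+\mu)\av G=\av{VG}
\label{rec}
\end{equation}
for every graph of level $j$. We have $V=O(1/d)$, and $V$ lowers the level by at most two. Hence Eq.~(\ref{rec}) determines $\av G$ for $j\ge1$, and $\mu$ for $j=0$, uniquely as series in $1/d$. Each order requires finitely many graphs.

Applying the functional to Eq.~(\ref{zm}) gives $(\lambda-p+\mu)\av Z=0$. At $d=\infty$ the mode of interest has degree $p$ in $w$ and contains the sum of the minimal graphs, so $\av Z\ne0$. Therefore
\begin{equation}
\Delta_{nl}=\frac{l\eps}2-2g\mu,\qquad
\mu=\frac{p(p-1)}2\av{V_{12,34}}+pl\,\av{V_{12,y_3}}+\frac{l(l-1)}2\av{V_{y_1,y_2}} .
\label{mu}
\end{equation}
Each coefficient in the second formula is understood to be multiplied by the remaining factors of the minimal graph, which we call spectators. All Taylor coefficients of (\ref{coef}) are polynomials in $\alpha$. It follows that every order of the $1/d$ expansion is rational in $\eps$, with no pole other than $\eps=2$.

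To reach the order $1/d^3$ we need, for $j\ge1$,
\[
\av G=\kappa G'+\kappa^2G''+\kappa'G^C+O(d^{-3}).
\]
Let $\av\cdot_0$ be the sum of the coefficients of the minimal graphs. Extend $G'$, $G''$ and $G^C$ by linearity, with the value zero on level 0. Then Eq.~(\ref{rec}) gives
\begin{equation}
jG'=\av{AG}_0,\qquad jG^C=\av{CG}_0,\qquad jG''=(AG)'-\mu'G',
\label{orders}
\end{equation}
where $\mu'=2\alpha\beta\,p(p+l-1)$ is the coefficient of $\kappa$ in $\mu$. The quantities $G'$ and $G^C$ vanish for $j>2$, and $G''$ vanishes for $j>4$.

The input is the Taylor expansion of (\ref{coef}). For coinciding labels,
$A_{12,12}=-C_{12,12}=4(1+w_{12})$ and $A_{12,y_1}=-C_{12,y_1}=\beta y_{12}$.
For adjacent edges, with $\xi=w_{12}$, $\eta=w_{13}$, $z=w_{23}$,
\begin{align}
A_{12,13}={}&1+\beta(\xi+\eta)-(1+2\alpha)z
+\tfrac12\alpha\beta(\xi^2+\eta^2)-\alpha^2\xi\eta-\alpha(\xi+\eta)z+\alpha z^2\nonumber\\
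&+\tfrac16\alpha\beta(\alpha-1)(\xi^3+\eta^3)-\tfrac12\alpha^2\beta\,\xi\eta(\xi+\eta)
+\alpha^2(3+2\alpha)\xi\eta z\nonumber\\
&+\tfrac12\alpha(1-3\alpha-2\alpha^2)(\xi+\eta)z^2+\tfrac13\alpha(2\alpha^2+3\alpha-2)z^3+\dots,
\label{adj}\\
C_{12,13}={}&-\tfrac52-(2+\tfrac12\alpha)(\xi+\eta)+(\tfrac32+\alpha)z+\dots\nonumber
\end{align}
For distinct points, $A_{12,34}=\alpha\beta\,\Phi$ and $A_{12,y_3}=\alpha\beta(\Psi+\Psi|_{1\leftrightarrow2})$. With $W_k=[w^k]$,
\begin{align}
\Phi&=W_1^2+(\alpha-\tfrac12)W_1W_2-\alpha(w_{12}+w_{34})W_1^2+\dots,\nonumber\\
\Psi&=\frac{y_1}{\alpha}\sum_{k\ge0,\;m\ge1}\binom{-\alpha}{k}\binom{\alpha}{m}w_{12}^k\,(w_{23}^m-w_{13}^m),
\label{disj}\\
C_{12,34}&=-2-2(w_{12}+w_{34})+\tfrac12(w_{13}+w_{14}+w_{23}+w_{24})+\dots,\nonumber\\
C_{12,y_3}&=\tfrac12\beta(y_1+y_2-2y_3)+\dots\nonumber
\end{align}

We first treat the cases without spectators, $(p,l)=(2,0)$ and $(1,1)$. Tables \ref{T1} and \ref{T2} list the graphs of levels 1 and 2 up to relabeling. In them $(AG)'=N_1+\alpha\beta N_2$, where $N_1$ comes from pairs of factors of $G$ that share a point and $N_2$ from pairs that do not.

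For example, the graph $G=w_{12}w_{23}w_{34}$ has $AG=A_{12,23}w_{34}+A_{23,34}w_{12}+A_{12,34}w_{23}$. The linear terms of (\ref{adj}) give $G'=2\beta$. In $(A_{12,23}w_{34})'$ the quadratic terms of (\ref{adj}) give $3\alpha+4\alpha^2-2\alpha^3$ and the cubic terms give $-3\alpha^2-\frac32\alpha^3$. Twice their sum is $N_1$. The three terms of $\Phi$ in (\ref{disj}) give $N_2=(8-4\alpha)+8(\alpha-\frac12)-4\alpha=4$.

\begin{table}[h]
\caption{Graphs of levels 1 and 2 for $(p,l)=(2,0)$, where $\mu'=4\alpha\beta$. The weight is the total coefficient in $\Phi$ of the graphs of the given shape.}
\label{T1}
\begin{ruledtabular}
\begin{tabular}{lllllll}
$G$&weight&$G'$&$G^C$&$N_1$&$N_2$&$G''$\\ \hline
$w_{12}^2w_{34}$&$4\alpha-2$&$4$&$-8$&$0$&$36+48\alpha$&$\alpha\beta(20+48\alpha)$\\
$w_{12}w_{23}w_{34}$&$-8\alpha$&$2\beta$&$-\frac72-\alpha$&$6\alpha+2\alpha^2-7\alpha^3$&$4$&$2\alpha-10\alpha^2-15\alpha^3$\\
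$w_{12}w_{13}w_{14}$&$8\alpha$&$-3-6\alpha$&$\frac92+3\alpha$&$-9\alpha+\frac{21}2\alpha^2+27\alpha^3$&$0$&$3\alpha+\frac{93}2\alpha^2+51\alpha^3$\\ \hline
$w_{12}^3w_{34}$&$\frac43(\alpha-1)^2$&$6$&$-6$&$48$&$24$&$24$\\
$w_{12}^2w_{34}^2$&$\alpha(\alpha-1)$&$0$&$-4$&$32$&$16$&$16+8\alpha\beta$\\
$w_{12}w_{23}^2w_{34}$&$4\alpha+8\alpha^2$&$2$&$-2$&$28+72\alpha+50\alpha^2$&$12$&$14+38\alpha+27\alpha^2$\\
$w_{12}^2w_{23}w_{34}$&$4\alpha-8\alpha^2$&$1$&$-\frac52$&$20+24\alpha+\alpha^2$&$4$&$10+12\alpha+\frac12\alpha^2$\\
$w_{12}w_{13}w_{23}w_{34}$&$-8\alpha^2$&$\frac12$&$-\frac54$&$-2-9\alpha-\frac{13}2\alpha^2$&$-2$&$-1-\frac{13}2\alpha-\frac{21}4\alpha^2$\\
$w_{12}w_{23}w_{34}w_{14}$&$4\alpha^2$&$0$&$-2$&$16+32\alpha+20\alpha^2$&$16$&$8+24\alpha+18\alpha^2$\\
$w_{12}^2w_{13}w_{14}$&$4\alpha^2-8\alpha$&$0$&$0$&$-36-100\alpha-40\alpha^2$&$0$&$-18-50\alpha-20\alpha^2$
\end{tabular}
\end{ruledtabular}
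\end{table}

\begin{table}[h]
\caption{The same for $(p,l)=(1,1)$, where $\mu'=2\alpha\beta$. The weights refer to $\Psi$.}
\label{T2}
\begin{ruledtabular}
\begin{tabular}{lllllll}
$G$&weight&$G'$&$G^C$&$N_1$&$N_2$&$G''$\\ \hline
$y_1w_{23}^2$&$\frac12(\alpha-1)$&$4$&$-6-2\alpha$&$0$&$18\beta$&$\alpha\beta(10+18\alpha)$\\
$y_1w_{12}w_{23}$&$-\alpha$&$2\beta$&$-\frac52-\alpha$&$3\alpha-\alpha^2-\frac72\alpha^3$&$\frac32\beta$&$\frac12\alpha-6\alpha^2-6\alpha^3$\\
$y_1w_{12}w_{13}$&$\alpha$&$-3-4\alpha$&$\frac72+3\alpha$&$-3\alpha+\frac72\alpha^2+7\alpha^3$&$0$&$3\alpha+\frac{35}2\alpha^2+15\alpha^3$\\ \hline
$y_1w_{23}^3$&$\frac16(\alpha-1)(\alpha-2)$&$6$&$-6$&$48$&$12$&$24$\\
$y_1w_{12}w_{23}^2$&$\frac12\alpha(1-\alpha)$&$1$&$-\frac52$&$20+25\alpha+2\alpha^2$&$2$&$10+\frac{25}2\alpha+\alpha^2$\\
$y_1w_{12}^2w_{23}$&$\frac12\alpha\beta$&$2$&$-2$&$28+58\alpha+29\alpha^2$&$7$&$14+\frac{61}2\alpha+16\alpha^2$\\
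$y_1w_{12}^2w_{13}$&$-\alpha$&$0$&$0$&$-36-71\alpha-28\alpha^2$&$0$&$-18-\frac{71}2\alpha-14\alpha^2$\\
$y_1w_{12}w_{13}w_{23}$&$0$&$\frac12$&$-\frac54$&$-2-3\alpha+\frac32\alpha^2$&$-2$&$-1-3\alpha-\frac34\alpha^2$
\end{tabular}
\end{ruledtabular}
\end{table}

Levels 3 and 4 involve only the parts $Q$ and $R$ of $A$ that lower the level by two and by one:
\begin{gather*}
Q=2\sum_e\partial_e^2+\sum_{\{e,f\}\ \rm adjacent}\partial_e\partial_f,\qquad
R=\sum_ew_eR_e+\beta\sum_{i\ne j}y_{ij}\,\partial_{y_i}\partial_{ij},\\
R_{12}=2\partial_{12}^2+\sum_{k\ne1,2}\big\{\beta\,\partial_{12}(\partial_{1k}+\partial_{2k})-(1+2\alpha)\partial_{1k}\partial_{2k}\big\}.
\end{gather*}
By Eq.~(\ref{orders}), $G''=\av{Q^2G}_0/8$ at level 4 and $G''=\av{(RQ/2+K)G}_0$ at level 3, where
\[
K=\tfrac16(QR-RQ)=\tfrac43\sum_e\partial_e^3+(1+\tfrac12\alpha)\sum_{(e,f)\ \rm adjacent}\partial_e^2\partial_f
-(1+3\alpha)\sum_{\rm triangles}\partial\partial\partial+\beta\sum_{\rm stars}\partial\partial\partial
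-\tfrac13\alpha\sum_{\rm paths}\partial\partial\partial .
\]
The pairs $(e,f)$ are ordered, and the last three sums run over sets of three distinct edges.

For $\Phi$, the operation $\av\cdot_0$ is $\partial_{12}\partial_{34}+\partial_{14}\partial_{23}+\partial_{13}\partial_{24}$ at $w=0$. We have
\[
\partial_{12}\partial_{34}\Phi=\frac{\alpha^2\Phi}{u_{12}u_{34}},\qquad
\partial_{14}\partial_{23}\Phi=(u_{12}u_{34})^{-\alpha}\big(u_{14}^{\alpha}u_{23}^{\alpha-1}+u_{23}^{\alpha}u_{14}^{\alpha-1}\big),
\]
and the third pairing contributes as much as the second. The first pairing and the other two taken together give, respectively,
\begin{align*}
Q^2/8:&\quad \alpha^2(28-3\alpha+15\alpha^2),&&48-46\alpha+78\alpha^2-8\alpha^3+8\alpha^4;\\
K:&\quad -\alpha^2\big(24+\tfrac{52}3\alpha+\tfrac{88}3\alpha^2\big),&&-32+24\alpha-52\alpha^2+\tfrac{56}3\alpha^3;\\
RQ/2:&\quad -36\alpha-92\alpha^2-20\alpha^3-24\alpha^4,&&-48-48\alpha-256\alpha^2-24\alpha^3-112\alpha^4 .
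\end{align*}

For $\Psi$, the same operators give the following values of $G''$. At level 3, the graphs $y_1w_{12}^kw_{23}^{4-k}$ with $k=0,\dots,3$ give $80$, $24+15\alpha$, $16+6\alpha$, $20+12\alpha$, and the graphs $y_1w_{12}^3w_{13}$ and $y_1w_{12}^2w_{13}^2$ give $-18-24\alpha$ and $-6-8\alpha$. At level 4, the graphs $y_1w_{12}^kw_{23}^{5-k}$ with $k=0,\dots,4$ give $60$, $12$, $\frac{27}2$, $6$, $12$, and those without $w_{23}$ give zero.

Summing with the weights, level by level, we obtain
\begin{equation}
\begin{array}{c|l|l}
j&\Phi''&\Psi''\\ \hline
1&-40\alpha-48\alpha^2+628\alpha^3+720\alpha^4&-5\alpha-\frac{13}2\alpha^2+\frac{57}2\alpha^3+30\alpha^4\\[1mm]
2&32+160\alpha+640\alpha^2+426\alpha^3+254\alpha^4&8+18\alpha+63\alpha^2+\frac{63}2\alpha^3+\frac{15}2\alpha^4\\[1mm]
3&-80-60\alpha-424\alpha^2-\frac{128}3\alpha^3-\frac{496}3\alpha^4&-20+\frac92\alpha-\frac{93}2\alpha^2-3\alpha^3-9\alpha^4\\[1mm]
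4&48-46\alpha+106\alpha^2-11\alpha^3+23\alpha^4&12-\frac{63}4\alpha+\frac{135}8\alpha^2-\frac94\alpha^3+\frac98\alpha^4\\[1mm] \hline
\text{sum}&14\alpha+274\alpha^2+\frac{3001}3\alpha^3+\frac{2495}3\alpha^4&\frac18\alpha\beta(14+201\alpha+237\alpha^2)
\end{array}
\label{sums}
\end{equation}
The tables also give
\[
\Phi'=-28\alpha-52\alpha^2,\quad \Phi^C=8+34\alpha+26\alpha^2,\quad
\Psi'=-\tfrac92\alpha\beta,\quad \Psi^C=1+\tfrac{19}4\alpha+\tfrac94\alpha^2 .
\]

The coefficients of $C$ carry the factor $\kappa'=O(d^{-2})$, so only the values $G'$ are needed for them. Up to relabeling,
\[
C_{12,34}=-2\,U_{124}U_{431}/u_{14},\qquad C_{12,y_3}=\beta\, y_{23}U_{213}/u_{23},\qquad
U_{ijk}=(s_{ij}+s_{ik}-s_{jk})/\rho_{ij}.
\]
Only the terms of $U_{ijk}$ that contain the point $j$ produce covering graphs. For $U_{124}$ they are
\[
w_{12}-\beta w_{24}+\alpha\beta\big\{w_{12}(w_{24}-w_{14})-\tfrac12w_{24}^2\big\}
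+\tfrac12\alpha\beta\big\{\beta w_{12}^2(w_{14}-w_{24})-\alpha w_{12}(w_{14}^2-w_{24}^2)-\tfrac13(\alpha-1)w_{24}^3\big\}+\dots
\]
With the contributions of levels 1 and 2 shown separately, this gives
\begin{align*}
C_{12,34}'&=2(10+32\alpha+46\alpha^2+40\alpha^3+16\alpha^4)-2(4+7\alpha+8\alpha^2+6\alpha^3+3\alpha^4),\\
C_{12,y_3}'&=\beta(10+20\alpha+15\alpha^2+6\alpha^3)-\beta\big(4+\tfrac72\alpha+3\alpha^2+\tfrac32\alpha^3\big).
\end{align*}
For two marks, the graphs $y_1y_2w_{12}$, $y_1^2w_{12}$, $y_1y_2w_{12}^2$, $y_1^2w_{12}^2$ have $G'=2\beta$, $-2\beta$, $2$, $0$. Thus, without spectators and up to $O(d^{-4})$,
\begin{align}
\av{V_{12,34}}&=\alpha\beta\kappa\,(4+\kappa\Phi'+\kappa^2\Phi''+\kappa'\Phi^C)+\kappa'\big\{-2(1+\beta^2)+\kappa C'_{12,34}\big\},\nonumber\\
\av{V_{12,y_3}}&=2\alpha\beta\kappa\,(1+\kappa\Psi'+\kappa^2\Psi''+\kappa'\Psi^C)+\kappa'\big\{-\beta(1+\beta)+\kappa C'_{12,y_3}\big\},
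\label{two}\\
\av{V_{y_1,y_2}}&=\kappa'\beta^2\big\{-1+2\kappa(1+2\alpha)\big\}.\nonumber
\end{align}

It remains to restore the spectators. The operators $Q$ and $R$ act within one connected component of a graph. Hence spectators do not change $G'$, and $G'=0$ whenever two components are not minimal. A term of $AG$ that involves two spectators either cancels the corresponding part of $\mu'G'$ or creates such a second component. So $G''$ and $G^C$ are linear in the numbers of spectators.

At fixed level, a spectator edge $w_{56}$ acts on the factors of $G$ by the first two of the following substitutions, and a spectator mark $y_5$ by the third:
\begin{gather}
w_{ij}\to\alpha\beta\,(4w_{i5}w_{j6}-2w_{i5}w_{i6}-2w_{j5}w_{j6}),\qquad y_i\to2\alpha\beta\,y_5w_{i6},\nonumber\\
w_{ij}\to\alpha\beta\,(y_iw_{j5}+y_jw_{i5}-y_iw_{i5}-y_jw_{j5}).
\label{subs}
\end{gather}
If $G$ has $l_G$ marks and $2p_G+l_G$ points, these spectators also raise $\mu'$ by $\alpha\beta(4p_G+2l_G)$ and $2\alpha\beta p_G$, respectively. At level 2 the two effects cancel. Indeed, $Q$ cannot remove the new edges without uncovering a point, so the substituted factor belongs to the minimal graph that $Q$ leaves. Levels 3 and 4 involve only $Q$ and $R$ and are not affected either.

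At level 1 there is a further contribution: the next terms of $\Phi$ and $\Psi$ lead to level 2, and $Q/2$ then removes two edges. Call an edge of $G$ surplus if its removal leaves a minimal graph. By Eq.~(\ref{disj}), each surplus edge adds to $G''/\alpha\beta$ the following amounts.
\begin{itemize}
\item For a spectator edge: $-4\alpha$ (both removed edges are new), plus $-2-4\alpha$ for a parallel edge of $G$, $-1$ for each adjacent edge, and $\alpha-1$ for each mark at its ends.
\item For a spectator mark: $-1-3\alpha$ for a parallel edge and $-\beta/2$ for each adjacent edge.
\end{itemize}
By the lowest terms of $C_{12,34}$ and $C_{12,y_3}$, each surplus edge also adds $-2$ to $G^C$ per spectator edge and $-\beta$ per spectator mark.

Combining these rules with (\ref{subs}), the increments of $G''/\alpha\beta$ are
\[
\begin{array}{l|ccccccc}
&w_{12}^2&w_{12}w_{23}w_{34}&w_{12}w_{13}w_{14}&y_1w_{12}w_{23}&y_1w_{12}w_{13}&y_1y_2w_{12}&y_1^2w_{12}\\ \hline
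\text{per edge}&20+48\alpha&10+20\alpha&-12-24\alpha&10+17\alpha&-12-20\alpha&&\\
\text{per mark}&10+18\alpha&5+7\alpha&-6-6\alpha&\frac12(9+11\alpha)&-4\beta&4\beta&-2\beta
\end{array}
\]
The two blank entries are not needed. The first column agrees with the first rows of Tables \ref{T1} and \ref{T2}, which already contain one spectator. Summing with the level-1 weights, each spectator \{edge, mark\} adds to (\ref{two})
\begin{align}
\delta\av{V_{12,34}}&=-\alpha^2\beta^2\kappa^3\{40+192\alpha+160\alpha^2,\ 20+84\alpha+32\alpha^2\}+4\alpha\beta\kappa\kappa'\{2,\beta\},\nonumber\\
\delta\av{V_{12,y_3}}&=-\alpha^2\beta^2\kappa^3\{20+72\alpha+26\alpha^2,\ 10+25\alpha+\alpha^2\}+2\alpha\beta\kappa\kappa'\{2,\beta\}.
\label{threeb}
\end{align}
The numbers of spectators are $\{p-2,l\}$ in the first line and $\{p-1,l-1\}$ in the second. Insert (\ref{two}) and (\ref{threeb}) into (\ref{mu}), expand $\kappa$ and $\kappa'$, and use $g\beta=1$, $g\alpha=\eps/2$ and $\eps\alpha=2\alpha-\eps$. This gives Eqs.~(\ref{main})--(\ref{D3}).

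For $p=0$, each of the $n-2$ spectator marks adds $\beta^3\kappa'(6\alpha\beta\kappa^2-\kappa')=O(d^{-4})$ to $\av{V_{y_1,y_2}}$. The part without spectators follows from the exact two-point equation $\zeta_{22}(\zeta_{22}+d-2+\eps)=2d(d-1+\eps)/(d-1)$ \cite{CF}, which gives $\Delta_{22}=\eps+2\eps/[(d-1)(d+2+\eps)]+O(d^{-5})$. Together they yield Eq.~(\ref{nn}).

\medskip

No diagrammatic result was used above, so the loop expansion provides independent checks. The terms linear in $\eps$ agree with the one-loop formula \cite{GK,AH}
\[
-\frac{n(n-2)}{2(d+2)}+\frac{(d+1)\,l(d+l-2)}{2(d-1)(d+2)} .
\]
The two-loop coefficient for $l=0$ \cite{AAV} is, with $h_d={}_2F_1(1,1;d/2+2;1/4)$,
\[
n(n-2)\,\frac{3(d-1)(d+2)(d+4)(d+n)h_d-2(d+1)(d+2)(2d+3n-4)h_{d+2}-4(d+1)(d+4)^2}{4(d-1)(d+2)^3(d+4)^2}.
\]
Its expansion is $n(n-2)[3/4d^2+(6n-61)/8d^3+\dots]$. For $l\ne0$ one adds $l(d+l-2)$ times a linear function of $n$ \cite{AH,three}, which is fixed by the exact $\Delta_{11}=\eps/2$ and $\Delta_{22}$. The $\eps^2/d^3$ term then equals
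\[
\tfrac18n(n-2)(6n-61)-\tfrac34(n-2)\,l(l-2)+\tfrac18l(41n-90),
\]
in agreement with Eq.~(\ref{D3}).

At three loops, Eq.~(\ref{D2}) gives $(n-l)[\frac74(n-2)-\frac58l]$. The numerical coefficients of Ref.~\cite{three} are $1.74988$ and $0.624916$. Equation (\ref{nn}) reproduces the terms $-n(n-1)[1+(2n-7)/d]\,\eps^2/d^3$ and $-n(n-1)(3n-8)\,\eps^3/2d^4$ found there. Finally, the three-loop coefficient is a combination of the monomials $n^i[l(d+l-2)]^k$ with $i+2k\le4$. Its $1/d^2$ part therefore forces the $\eps^3/d^3$ term to contain $-\frac{19}8nl^2+\frac54l^3$, and Eq.~(\ref{D3}) does contain these terms.

All higher loops can now be read off. For the fourth-order structure function, the three-loop coefficient is $14/d^2-55/d^3+\dots$ and the four-loop coefficient is $13/2d^2-2713/24d^3+\dots$. The isotropic exponent ceases to be quadratic in $n$ at the order $1/d^3$, through the term $p(p-1)(p-2)$ in Eq.~(\ref{D3}).

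\medskip

We turn to the convergence of the $\eps$ expansion at fixed $d$. The exponent $\Delta_{31}$ governs the skewness in the presence of a mean gradient, and the three-point zero modes have been studied numerically in Refs.~\cite{P}.

{\it Theorem.} Let $d\ge2$ be an integer and $l=1$ or $3$. There are $\eps_0>0$ and a function $\zeta(\eps)$, holomorphic for $|\eps|<\eps_0$ with $\zeta(0)=3$, such that the three-point operator $L$ has a symmetric spin-$l$ zero mode of degree $\zeta(\eps)$, regular at collisions in the sense defined below. This is the only such branch issuing from the cubic zero mode at $\eps=0$. In particular, the $\eps$ series of $\Delta_{3l}=\zeta(\eps)-3+3\eps/2$ converges for $|\eps|<\eps_0$.

{\it Proof.} Let $\Sigma$ be the unit sphere in the $2d$-dimensional space of positions $\tilde{\bf x}_i$ relative to the center of mass. We consider permutation symmetric, $O(d)$ covariant functions $f$ on $\Sigma$ with values in the traceless symmetric tensors of rank $l$. Put $\Omega=|{\bf x}_{12}||{\bf x}_{13}||{\bf x}_{23}|$ and
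\[
T(\eps,\zeta)f=\Omega^{2-\eps}\,L\big(|\tilde{\bf x}|^{\zeta}f\big)\big|_\Sigma ,
\]
where $f$ is extended with degree zero.

Near the collision of the points 1 and 2, use ${\bf r}={\bf x}_{12}$ and ${\bf q}={\bf x}_3-({\bf x}_1+{\bf x}_2)/2$. With $D_\pm=D({\bf q}\pm{\bf r}/2)$,
\begin{equation}
L=D({\bf r})\big(\partial_r\partial_r-\tfrac14\partial_q\partial_q\big)+(D_+-D_-)\,\partial_r\partial_q+\tfrac12(D_++D_-)\,\partial_q\partial_q .
\label{local}
\end{equation}
A covariant homogeneous function is determined by its values $\phi({\bf r})$ at one fixed unit vector ${\bf q}$. On such a function
\[
q^2\,\partial/\partial q_b=q_b(\zeta-{\bf r}\cdot\partial_r)+q_a\big(S_{ab}-r_a\partial/\partial r_b+r_b\partial/\partial r_a\big),
\]
where $S_{ab}$ are the constant spin matrices. So every derivative in ${\bf q}$ can be replaced by constants and the fields $r_a\partial/\partial r_b$. Since $D_+-D_-=O(r)$, Eq.~(\ref{local}) becomes
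\begin{equation}
r^{2-\eps}L=P_\eps+r^{2-\eps}E_1+r^2E_2,\qquad
P_\eps=(d-1)\,\vartheta(\vartheta+d-2+\eps)+(d-1+\eps)\nabla_S^2 .
\label{P}
\end{equation}
Here $\vartheta=r\,\partial/\partial r$, and $\nabla_S^2$ is the angular Laplacian in ${\bf r}$. The operators $E_1$ and $E_2$ are of second order in the fields $r_a\partial/\partial r_b$, with bounded coefficients that are holomorphic in $\eps$ and $\zeta$.

We use weighted norms of the type introduced by Kondrat'ev \cite{Kon}:
\[
\|\phi\|_k^2=\sum_{m\le k}\int_{r<1/2}r^{2m-1}\,|\partial_r^m\phi|^2\,\frac{d{\bf r}}{r^d}.
\]
Let $Y$ consist of the functions that are square integrable away from collisions and have $\|\phi\|_0<\infty$. Let $X$ consist of those that are in the Sobolev space $H^2$ away from collisions and have $\|\phi-c\|_2<\infty$ for some constant $c$; the norm of $X$ includes $|c|$. ``Regular'' in the theorem means belonging to $X$. The operator $P_\eps$ annihilates constants, and $\|r^{2-\eps}\|_0<\infty$ for $|\eps|<1$. Hence, by Eq.~(\ref{P}), $T(\eps,\zeta)$ is a holomorphic family of bounded operators from $X$ to $Y$ for $|\eps|<1$.

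At $\eps=0$ we have $T(0,\zeta)=\frac12(d-1)\,\Omega^2\,[\nabla_\Sigma^2+\zeta(\zeta+2d-2)]$. For $f\in X$, Green's formula against smooth functions holds on $\Sigma$ with no contribution from the collisions. Indeed, $\nabla^2_\Sigma f$ is integrable, and the boundary terms at $r=\tau$ are $O(\tau^{d-3/2})$ along a sequence $\tau\to0$. So the kernel of $T(0,3)$ consists of spherical harmonics of degree 3.

The symmetric cubic polynomials are the components of $\sum_i\tilde{\bf x}_i\otimes\tilde{\bf x}_i\otimes\tilde{\bf x}_i$. They are harmonic, because there is no symmetric linear polynomial. This tensor contains each of the spins 1 and 3 once. The kernel is therefore spanned by a single function $f_0$.

The range of $T(0,3)$ is the set of $h\in Y$ with $\int_\Sigma f_0\cdot h\,\Omega^{-2}=0$. This condition is necessary by Green's formula. To see that it is sufficient, note that $P_0$ multiplies $r^{z}$ times a spherical harmonic of degree $k$ by $(d-1)(z-k)(z+k+d-2)$. On the line ${\rm Re}\,z=1/2$ this factor is comparable in modulus to $1+|z|^2+k^2$. By the Mellin transform, $P_0$ has a bounded inverse from the norm $\|\cdot\|_0$ to $\|\cdot\|_2$, both taken over all ${\bf r}\ne0$. In a ball $r<\tau$ the other terms of (\ref{P}) have norm $O(\tau^2)$. For small $\tau$, a Neumann series thus solves $T(0,3)f_1=h$ near the collisions, and it preserves the symmetries.

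Cut off $f_1$ smoothly. The remainder $h-T(0,3)f_1$ vanishes near the collisions and obeys the same orthogonality condition. Expansion in spherical harmonics on $\Sigma$ solves the equation with this remainder. The solution lies in $H^2(\Sigma)$ and is smooth near the collisions, so it belongs to $X$. This proves sufficiency.

Finally, $\partial_\zeta T(0,3)f_0$ is a nonzero multiple of $\Omega^2f_0$, which is not in the range. Hence the derivative with respect to $(f,\zeta)$ of the holomorphic map
\[
(f,\zeta,\eps)\mapsto\Big(T(\eps,\zeta)f,\ \int_\Sigma f_0\cdot(f-f_0)\Big)
\]
is invertible at $(f_0,3,0)$. The implicit function theorem gives a locally unique holomorphic solution $f(\eps)$, $\zeta(\eps)$. This completes the proof.

\medskip

The theorem gives no value for $\eps_0$, and its proof does not extend to $n\ge4$. With four or more points, the configuration left after a binary collision has a variable shape. Derivatives along that shape cannot be replaced by the fields $r_a\partial/\partial r_b$, and we do not settle convergence in that case.

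The large-$d$ formulas bear on the size of the radius. For $\Delta_{22}$ it grows without bound with $d$, and Ref.~\cite{three} suggested similar behavior for the higher exponents. However, Eqs.~(\ref{D2}), (\ref{D3}) and (\ref{nn}) show that for every $n\ge3$ the $1/d$ coefficients have a pole at $\eps=2$. This points to a radius limited by the smooth-flow value $\eps=2$, even at large $d$. The same poles make explicit the expansion parameter $n/[d(2-\eps)]$ identified in Refs.~\cite{CF}. For that reason Eq.~(\ref{main}) should not be evaluated at $d=2$ or $3$, where the three-loop numbers of Ref.~\cite{three} remain the highest known order of the $\eps$ expansion.

\end{document}
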